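# The sharp existence range for semiclassical states of Choquard equations with decaying potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly the exponents $p\in(\frac{N+\alpha}{N},\frac{N+\alpha}{N-2s})$ for which the semiclassical Choquard equation of order $s\in(0,1]$ has positive solutions concentrating at a local minimum of a potential that decays like a power or has compact support. The result covers every $\alpha\in(0,N)$, the range $p<2$, and all threshold cases. We also obtain a Lusternik–Schnirelmann count of the solutions. Instead of penalizing the equation, we construct a compact invariant set for a nonlinear power iteration.

## 1. Introduction

Let $0<s\le1$, $N>2s$, $0<\alpha<N$, $I_\alpha(x)=|x|^{\alpha-N}$, and $w_\tau(x)=(1+|x|^2)^{-\tau/2}$. We study
$$\varepsilon^{2s}(-\Delta)^su+Vu=\varepsilon^{-\alpha}(I_\alpha*u^p)u^{p-1}\quad\text{in }\mathbb R^N,\tag{1}$$
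where $V\ge0$ is continuous. Put $H_V=\{u\in\dot H^s(\mathbb R^N):\int Vu^2<\infty\}$. A *solution* is a nonzero, nonnegative $u\in H_V$ that satisfies (1) weakly against all test functions in $H_V$.

For existence we assume that $p$ lies in the natural range of the limit problem,
$$\frac{N+\alpha}{N}<p<\frac{N+\alpha}{N-2s},\tag{2}$$
and that, for some bounded open set $\Lambda$,
$$0<V_0:=\inf_\Lambda V<\min_{\partial\Lambda}V.\tag{V}$$
Let $M=\{x\in\Lambda:V(x)=V_0\}$. Let $\operatorname{cat}_\Lambda(M)\ge1$ be the least number of relatively open subsets of $M$, each contractible in $\Lambda$, that cover $M$.

### Previous results

For $s<1$, Deng, Peng and Yang [5, Theorem 1.1] constructed a concentrating solution when $\alpha>(N-4s)_+$, $2\le p<\frac{N+\alpha}{N-2s}$, and one of the following holds:

- $p>1+\frac{\max\{s+\alpha/2,\,\alpha\}}{N-2s}$;
- $V\ge cw_\omega$ for some $\omega\in(0,2s]$, and $p>p_\omega:=1+\frac{\alpha+2s}{N+2s-\omega}$.

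They proved nonexistence when $V=o(|x|^{-2s})$ and $p\in(1,1+\frac{s+\alpha/2}{N-2s})\cup[2,1+\frac{\alpha}{N-2s})$. Ambrosio [2] obtained multiplicity for $\inf V>0$, $\alpha>N-2s$ and superlinear nonlinearities.

For $s=1$, Moroz and Van Schaftingen [14] treated decaying potentials with $p\ge2$. Their open case $p<2$ was solved by Cingolani and Tanaka [4], with a cup-length count and general nonlinearities, assuming $0<\inf V\le\sup V<\infty$. Secchi [17] recently treated $p<2$ by a reduction method, for $\alpha=2$ and $V$ uniformly close to a positive constant.

Sharp Liouville theorems for *supersolutions* are given in [13] for $s=1$, and in [7] for the integral inequality corresponding to $V=0$. We know of no construction of concentrating solutions with $p<2$ and $V$ vanishing at infinity, even for $s=1$.

### Results

We use one condition for fast decay and one for each slow rate $\omega\in(0,2s]$.

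**Condition (F):** $p>1+\frac{\alpha+2s}{2(N-2s)}$, and
$$\begin{cases}p>\frac{2N}{2N-\alpha-2s}&\text{if }p<2,\\[2pt] p>1+\frac{\alpha}{N-2s}&\text{if }p\ge2.\end{cases}$$

**Condition $(S_\omega)$:**
$$\begin{cases}p>\frac{2N}{2N-\alpha-\omega}&\text{if }p<2,\\ \alpha+\omega\le N&\text{if }p=2,\\ p\ge p_\omega&\text{if }p>2,\ s<1,\ \omega<2s,\\ p>p_{2s}&\text{if }p>2,\ s<1,\ \omega=2s.\end{cases}$$
If $p>2$ and $s=1$, then $(S_\omega)$ imposes no restriction.

**Theorem 1.** *Assume (2), (V), and one of the following:*

*(a) condition (F) holds;*

*(b) $V\ge cw_\omega$ for some $c>0$ and $\omega\in(0,2s]$, and $(S_\omega)$ holds;*

*(c) $\liminf_{|x|\to\infty}|x|^{2s}V(x)>0$, $(S_{2s})$ holds, and $(p,\alpha)\ne(2,N-2s)$.*

*Then for all small $\varepsilon>0$, equation (1) has at least $\operatorname{cat}_\Lambda(M)$ positive solutions. Each of these solutions $u_\varepsilon$ has a global maximum point $x_\varepsilon\in\Lambda$, and*
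$$\operatorname{dist}(x_\varepsilon,M)\to0,\qquad u_\varepsilon(x_\varepsilon)\ge C^{-1},\qquad u_\varepsilon(x)\le Cw_\gamma\Big(\frac{x-x_\varepsilon}{\varepsilon}\Big),$$
*with $C$ and $\gamma>\frac{N+\alpha}{2p}$ independent of $\varepsilon$. The solutions belong to $C^\sigma_{\rm loc}$ for $0<\sigma<\min\{2s,1\}$, and are classical if $V$ is locally Hölder continuous.*

*If $p\ge2$, one can take $\gamma=N-2s$ in (a), $\gamma=N+2s-\omega$ in (b) with $\omega<2s$, and any $\gamma<N$ in the other cases.*

**Theorem 2.** *Let $p>1$ and $\varepsilon>0$, and let $V\ge0$ be continuous with $V\not\equiv0$. Equation (1) has no solution in each of the following cases:*

*(i) $V\le Cw_\omega$ with $0<\omega\le2s$, and $(S_\omega)$ fails;*

*(ii) $V\le Cw_\omega$ with $\omega>2s$, and (F) fails;*

*(iii) $p=2$, $\alpha=N-2s$, and $R^{2s-N}\int_{B_{2R}\setminus B_R}V\to0$ as $R\to\infty$.*

**Corollary.** *Assume (2) and (V). If $V\asymp w_\omega$ with $0<\omega\le2s$, concentrating solutions exist if and only if $(S_\omega)$ holds. If $V\le Cw_\omega$ with $\omega>2s$, in particular if $V$ has compact support, they exist if and only if (F) holds. When the condition fails, there is no solution for any $\varepsilon>0$.*

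Theorem 1 contains [5, Theorem 1.1]. It removes the restrictions $p\ge2$ and $\alpha>(N-4s)_+$, reaches the admissible endpoints, and adds multiplicity and the endpoint decay rates. Its case $p<2$ is new also for $s=1$. If $\inf V>0$, case (b) with small $\omega$ covers the whole range (2).

For $s=1$, Theorem 2(i)–(ii) is essentially contained in [13], except at $(p,\alpha)=(2,N-2)$, where exterior supersolutions do exist. At that point, under the hypothesis of (iii), [14] proved a mass bound and left open whether it obstructs concentration when $N\ge5$. Part (iii) shows that there is no solution at all.

Here are three examples.

| Case | Previous existence range | Exact range |
|---|---|---|
| $N=3$, $s=\frac12$, $\alpha=1$, $V$ compactly supported | none | $\frac32<p<2$ |
| $N=5$, $s=1$, $\alpha=2$, $V$ compactly supported | $2\le p<\frac73$ | $\frac53<p<\frac73$ |
| $N=3$, $s=\frac12$, $\alpha=p=2$, $V\asymp w_\omega$ | $\omega<1$ | $\omega\le1$ |

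### Method

The penalizations in [5, 14] need an upper bound on $u^{p-2}$ where $u$ is small, which fails for $p<2$. We use instead that the nonlinearity is monotone and is the gradient of a convex homogeneous functional. The normalized iteration of the equation increases this functional. We show that it also preserves a set of functions lying below a barrier whose centre is free to move.

Combining convexity with an invariance condition is in the spirit of Moameni [12]. The counting argument follows Rudyak and Schlenk [16]. The comparison functions $w_\tau$ come from [5], and the proof of Theorem 2 adapts the positivity principle of [13].

## 2. Notation and standard facts

Write $\mathcal E(u,v)=\int(-\Delta)^{s/2}u\,(-\Delta)^{s/2}v$. For a continuous $U\ge0$, put
$$\langle u,v\rangle_U=\mathcal E(u,v)+\int Uuv,\qquad L_U=(-\Delta)^s+U.$$
Let $G_U:H_U^*\to H_U$ be the inverse of $L_U$. With $q=\frac{2N}{N+2s}$, Sobolev's inequality gives $L^q\subset H_U^*$, and $G_0f=c\,I_{2s}*f$ on $L^q$.

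**Comparison.** Since $\mathcal E(g,g_+)\ge\mathcal E(g_+,g_+)$, the operator $G_U$ preserves order. Suppose that $0\le\psi\in\dot H^s$, $(-\Delta)^s\psi\in L^q$, and $L_U\psi\ge f\ge0$ with $f\in H_U^*$. Testing with $(G_Uf-\psi)_+\in H_U$ gives $G_Uf\le\psi$. In particular, $G_Uf\le G_0f$ for $0\le f\in L^q$.

**Regularity and positivity.** For $h\in\dot H^s\cap L^\infty$ and $0<\sigma<\min\{2s,1\}$,
$$\|h\|_{C^\sigma(B_1)}\le C\big(\|h\|_{L^\infty(\mathbb R^N)}+\|(-\Delta)^sh\|_{L^\infty(B_2)}\big).\tag{3}$$
If $(-\Delta)^sh$ is locally Hölder continuous, then $h\in C^{2s+\vartheta}_{\rm loc}$ for some $\vartheta>0$. See [15, Section 2] and [8]. A nonzero, nonnegative weak supersolution of $L_Uu=0$ in $\mathbb R^N$ has positive essential infimum on every ball ([9]; [8, Theorem 8.18]).

**The nonlinearity.** Put
$$r=\frac{2Np}{N+\alpha},\qquad D(v)=\int(I_\alpha*|v|^p)|v|^p,\qquad \mathcal N(v)=(I_\alpha*|v|^p)|v|^{p-2}v.$$
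By the Hardy–Littlewood–Sobolev inequality, $D(v)\le C\|v\|_r^{2p}$ and $D\in C^1(L^r)$, with $D'=2p\mathcal N$. The kernel $I_\alpha$ is positive definite and $t\mapsto t^p$ is convex. Hence, for nonnegative $g,v\in L^r$,
$$D(g)-D(v)\ge2\int(I_\alpha*v^p)(g^p-v^p)\ge2p\int\mathcal N(v)(g-v).\tag{4}$$

**Riesz potentials of the weights.** For $0<\rho<N$ and $\tau>\rho$,
$$I_\rho*w_\tau\asymp\begin{cases}w_{\min\{\tau,N\}-\rho},&\tau\ne N,\\ w_{N-\rho}\log(2+|x|),&\tau=N.\end{cases}\tag{5}$$
This follows by splitting the integral into $B_{|x|/2}(0)$, $B_{|x|/2}(x)$ and the remainder. For $\tau\le\rho$ the convolution is infinite. Define the concave function
$$b(\mu)=\min\{(2p-2)\mu-\alpha,\ N-\alpha+(p-2)\mu\}.$$
By (5), always $\mathcal N(w_\mu)\ge cw_{\mu+b(\mu)}$. If $p\mu>\alpha$, then
$$\mathcal N(w_\mu)\le Cw_{\mu+\beta}\quad\text{for }\beta<b(\mu),\text{ and also for }\beta=b(\mu)\text{ if }p\mu\ne N.\tag{6}$$

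**Fractional Laplacians of the weights.** Let $\nu>\frac{N-2s}{2}$. Then $w_\nu\in\dot H^s$ and
$$|(-\Delta)^sw_\nu|\le C\begin{cases}w_{\nu+2s},&\nu<N\text{ or }s=1,\\ w_{N+2s}\log(2+|x|),&\nu=N,\\ w_{N+2s},&\nu>N.\end{cases}\tag{7}$$
In particular, $(-\Delta)^sw_\nu\in L^q$. Also, $(-\Delta)^sw_{N-2s}=cw_{N+2s}$. See [3, Lemma 2.1] and [5, Propositions 4.3–4.4]; for $s=1$ these are direct computations.

For $N-2s<\nu<N$,
$$\lim_{|x|\to\infty}|x|^{\nu+2s}(-\Delta)^sw_\nu(x)=\kappa(\nu):=4^s\frac{\Gamma(\frac{\nu+2s}2)\Gamma(\frac{N-\nu}2)}{\Gamma(\frac\nu2)\Gamma(\frac{N-2s-\nu}2)}<0.\tag{8}$$
Indeed, $R^\nu w_\nu(Rx)$ increases to $|x|^{-\nu}$ as $R\to\infty$, with smooth convergence away from $0$, and $(-\Delta)^s|x|^{-\nu}=\kappa(\nu)|x|^{-\nu-2s}$ for $x\ne0$. If $s<1$, then $\kappa(\nu)\to-\infty$ as $\nu\uparrow N$.

## 3. The barrier

In Sections 3–5 we assume the hypotheses of Theorem 1.

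**Lemma 1.** *In the respective cases of Theorem 1, there is $\mu>0$ such that:*

*(a) $b(\mu)>2s$ and $\mu<N-2s$;*

*(b) $b(\mu)\ge\omega$ and $\mu>\max\{N/p,N/2\}$; if $s<1$, also $\mu\le N+2s-\omega$, strictly when $\omega=2s$;*

*(c) $b(\mu)>2s$; if $s<1$, also $\mu<N$.*

*In every case, $\mu>\frac{N+\alpha}{2p}>\frac{N-2s}{2}$.*

*Proof.* Consider (a). If $p\ge2$, condition (F) says that $b(N-2s)>2s$, so we take $\mu$ slightly below $N-2s$. If $p<2$, condition (F) says that
$$\frac{\alpha+2s}{2p-2}<\min\Big\{N-2s,\frac{N-\alpha-2s}{2-p}\Big\},$$
and we take $\mu$ strictly between the two sides.

Consider (b) and (c), with $\omega=2s$ in (c). If $p<2$, then $b(N/p)=2N-\alpha-2N/p>\omega$, and we take $\mu$ slightly above $N/p$. If $p\ge2$, we take $\mu$ large when $s=1$. When $s<1$, we take $\mu=N+2s-\omega$ if $\omega<2s$, and $\mu$ slightly below $N$ if $\omega=2s$. Then $b(\mu)=N-\alpha+(p-2)\mu$, and the hypotheses give the required inequality.

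The last assertion is clear in (b). In (a) and (c) we have $(2p-2)\mu>\alpha+2s$, so (2) gives $2\mu>N-2s$. Adding these inequalities gives $2p\mu>N+\alpha$. ∎

Fix such a $\mu$. In case (b), put $\beta=\delta=\omega$. In cases (a) and (c), put $\beta=2s+\delta$, where $\delta>0$ is so small that $\beta<b(\mu)$ and $\mu+\delta$ still satisfies the upper bound in Lemma 1. In all cases,
$$w_\mu\in L^r,\qquad 2\mu+\beta>N,\qquad\mathcal N(w_\mu)\le Cw_{\mu+\beta}.\tag{9}$$

**Lemma 2.** *There is $C$ such that, for all small $\varepsilon$, all $a\in\overline\Lambda$, and $U=V(a+\varepsilon\,\cdot)$,*
$$\int w_\beta\phi^2\le C\|\phi\|_U^2\quad(\phi\in H_U),\tag{10}$$
$$G_Uw_{\mu+\beta}\le C(w_\delta+\varepsilon^\delta)w_\mu.\tag{11}$$

*Proof.* In (a) and (c), estimate (10) follows from Hardy's inequality. In (b), it follows from $U(y)\ge c_1w_\omega(\varepsilon y)\ge c_1w_\omega(y)$, where $c_1$ is independent of $a$. Thus $L^2(w_\beta^{-1}dy)$ embeds uniformly in $H_U^*$. This space contains $w_{\mu+\beta}$ by (9). We now prove (11).

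*Case (a).* Put $\nu=\mu+\delta<N-2s$. By comparison and (5),
$$G_Uw_{\nu+2s}\le G_0w_{\nu+2s}\le Cw_\nu.$$

*Case (b).* Let $R\ge1$, $t=\varepsilon R\le1$ and $z=y/R$. Set
$$\psi(y)=w_{\mu+\omega}(z)+t^\omega w_\mu(z).$$
Since $\omega\le2$,
$$w_\omega(tz)^{-1}\le1+t^\omega|z|^\omega\le\psi(y)/w_{\mu+\omega}(z).$$
Therefore $U\psi\ge c_1w_{\mu+\omega}(z)$. By (7) and Lemma 1(b),
$$|(-\Delta)^s\psi(y)|\le CR^{-2s}w_{\mu+\omega}(z).$$
A logarithm in (7) causes no loss here, because it occurs only when $\mu+\omega<N+2s$. Fixing $R$ large gives $L_U\psi\ge\frac{c_1}2w_{\mu+\omega}(y)$. Comparison yields (11).

*Case (c).* Put $\nu=\mu+\delta$, so that $|(-\Delta)^sw_\nu|\le Cw_{\nu+2s}$. There are $0<\rho_1<\rho_2$ and $c_1>0$, independent of $a$ and $\varepsilon$, such that $U(y)\ge c_1w_{2s}(\varepsilon y)$ outside $\Omega=\{\rho_1<|\varepsilon y|<\rho_2\}$.

Let $\psi_1(y)=w_\nu(y/R)$, with $R$ large and fixed and $\varepsilon R\le1$. Outside $\Omega$ we have $U\psi_1\ge c_1w_{\nu+2s}(y/R)$. On $\Omega$ we have $w_{\nu+2s}(y/R)\le C\varepsilon^{\nu+2s}$. Hence
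$$L_U\psi_1\ge\tfrac{c_1}2w_{\nu+2s}-C\varepsilon^{\nu+2s}\mathbf 1_\Omega.$$

Since $(-\Delta)^sw_\nu(0)>0$, we can fix $\ell\ge1$ such that $(-\Delta)^sw_\nu\ge c>0$ on $B_{\rho_2/\ell}$. Let $\psi_2(y)=\varepsilon^\nu w_\nu(\varepsilon y/\ell)$. Then $L_U\psi_2\ge c\varepsilon^{\nu+2s}$ for $|\varepsilon y|<\rho_2$. Elsewhere, for small $\varepsilon$,
$$L_U\psi_2\ge\varepsilon^\nu(c-C\varepsilon^{2s})w_{\nu+2s}(\varepsilon y)\ge0.$$
So $L_U(\psi_1+K\psi_2)\ge\frac{c_1}2w_{\nu+2s}$ for a fixed large $K$. Since $\psi_1+K\psi_2\le Cw_\nu$, comparison yields (11). ∎

## 4. The limit problem

By (2), $2<r<\frac{2N}{N-2s}$. Hence
$$m=\sup\{D(v):v\in H^s,\ \|v\|_{V_0}\le1\}\in(0,\infty).$$

**Lemma 3.** *The supremum is attained by a nonnegative radial function $Q_0$. There is a constant $A$ such that every nonnegative maximizer $Q$ satisfies*
$$L_{V_0}Q=m^{-1}\mathcal N(Q),\qquad Q\le Aw_\mu(\cdot-\xi)\quad\text{for some }\xi\in\mathbb R^N.$$

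*Proof.* For existence we use Lieb's argument [10]. Symmetric decreasing rearrangement does not increase $\|\cdot\|_{V_0}$ [1] and does not decrease $D$. By the $L^2$ and Sobolev bounds, a nonnegative, radially nonincreasing function in the unit ball satisfies
$$v(y)\le C\min\{|y|^{-(N-2s)/2},|y|^{-N/2}\}.\tag{12}$$
The right side belongs to $L^r$. Weak compactness, almost everywhere convergence and dominated convergence therefore give $Q_0$.

The stated equation is the Euler–Lagrange equation. By the strict Riesz rearrangement inequality [11, Theorem 3.9], every nonnegative maximizer $Q$ is radially nonincreasing after a translation. We may thus assume that $Q$ satisfies (12). All constants below are independent of $Q$.

We have $Q=m^{-1}\mathcal K*\mathcal N(Q)$, where $\mathcal K$ is the kernel of $G_{V_0}$. It satisfies
$$0<\mathcal K(y)\le C\min\{|y|^{2s-N},|y|^{-N-2s}\},$$
and it decays exponentially if $s=1$; see [6, Lemma C.1] and [11]. Consequently $\mathcal K*w_\tau\le Cw_\tau$ for $0<\tau\le N+2s$, and for every $\tau>0$ if $s=1$.

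*Boundedness.* Let $t_0=\frac{N-2s}2$. By (2), we can choose $\theta>0$ with $t_0/\theta\notin\mathbb N$ and
$$\max\{(p-2)t,\ (2p-2)t-\alpha\}<2s-\theta\qquad(0\le t\le t_0).$$
Suppose that $Q\le C|y|^{-t}$ in $B_1$, with $0<t\le t_0$. Since $pt<N$ and $pN/2>\alpha$, estimate (12) shows that $\mathcal N(Q)$ is bounded outside $B_1$. In $B_1$,
$$\mathcal N(Q)\le C(1+|y|^{\alpha-pt})|y|^{-(p-1)t}\log\frac2{|y|}\le C|y|^{-t-2s+\theta}.$$
Convolving with $\mathcal K$ gives $Q\le C|y|^{-(t-\theta)}$ in $B_1$ if $t>\theta$, and $Q\le C$ if $t<\theta$. Starting from $t_0$, finitely many steps give $Q\le C$. Hence $Q\le Cw_{N/2}$.

*Decay.* If $\mu\le N/2$, we are done. Otherwise, $b(N/2)>0$ by (2), and $b(\mu)>0$. By concavity, $b>\theta'$ on $[N/2,\mu]$ for some $\theta'>0$. For $t$ in this interval, (6) and the kernel estimate show that
$$Q\le Cw_t\quad\Longrightarrow\quad Q\le C'w_{\min\{t+\theta',\mu\}}.$$
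Finitely many steps finish the proof. ∎

## 5. Proof of Theorem 1

We work in the variable $y=x/\varepsilon$. A subscript $\varepsilon$ on $H$, $L$, $G$, the norm or the inner product refers to the potential $V(\varepsilon\,\cdot)$.

### 5.1. The set and the map

Take a radial $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Put $Q_\varepsilon=\chi(\sqrt\varepsilon\,\cdot)Q_0$, so that $Q_\varepsilon\to Q_0$ in $H^s$. Continuity of $V$ gives $\|Q_\varepsilon(\cdot-a/\varepsilon)\|_\varepsilon\to1$ uniformly for $a\in M$. Define
$$\Phi_\varepsilon(a)=\frac{Q_\varepsilon(\cdot-a/\varepsilon)}{\|Q_\varepsilon(\cdot-a/\varepsilon)\|_\varepsilon},\qquad d_\varepsilon=\min_{a\in M}D(\Phi_\varepsilon(a)).$$
Then $d_\varepsilon\to m$. With $A$ from Lemma 3, let
$$X_\varepsilon=\big\{v\in H_\varepsilon:\ \|v\|_\varepsilon\le1,\ D(v)\ge d_\varepsilon,\ 0\le v\le2Aw_\mu(\cdot-a/\varepsilon)\text{ for some }a\in\overline\Lambda\big\}.$$
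We call any such $a$ a *centre* of $v$, and give $X_\varepsilon$ the $L^r$ topology. For small $\varepsilon$, the map $\Phi_\varepsilon:M\to X_\varepsilon$ is well defined and continuous.

The set $X_\varepsilon$ is compact. Indeed, any sequence in it has a subsequence that converges weakly in $H_\varepsilon$ and almost everywhere, and whose centres converge. This subsequence is dominated by $C_\varepsilon w_\mu\in L^r$. It therefore converges in $L^r$, and the limit satisfies all the constraints.

For $v\in X_\varepsilon$, define
$$h(v)=G_\varepsilon\mathcal N(v),\qquad Tv=\frac{h(v)}{\|h(v)\|_\varepsilon}.$$
This makes sense by (9), (10), and
$$\|h(v)\|_\varepsilon\ge\langle h(v),v\rangle_\varepsilon=D(v)\ge d_\varepsilon>0.$$
By (11), $0\le Tv\le C_\varepsilon w_\mu$.

The map $T:X_\varepsilon\to L^r$ is continuous. If $v_k\to v$, then $\mathcal N(v_k)\to\mathcal N(v)$ in $L^{r'}$. Domination by $C_\varepsilon w_{\mu+\beta}$ gives convergence in $L^2(w_\beta^{-1}dy)$. Hence $Tv_k\to Tv$ in $H_\varepsilon$ and, again by domination, in $L^r$.

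Finally, (4) and $\|v\|_\varepsilon\le1=\|Tv\|_\varepsilon$ give
$$D(Tv)-D(v)\ge2p\|h(v)\|_\varepsilon\big(1-\langle Tv,v\rangle_\varepsilon\big)\ge p\,d_\varepsilon\|Tv-v\|_\varepsilon^2.\tag{13}$$

### 5.2. Invariance

**Lemma 4.** *Let $\varepsilon_n\to0$, and let $v_n\in X_{\varepsilon_n}$ have centres $a_n$. Along a subsequence, $a_n\to a\in M$ and there is a nonnegative maximizer $Q$ for $m$ such that*
$$v_n(\cdot+a_n/\varepsilon_n)\to Q\ \text{ in }L^r,\qquad\Big\|\frac{(Tv_n)(\cdot+a_n/\varepsilon_n)-Q}{w_\mu}\Big\|_\infty\to0.$$

*Proof.* Put $\tilde v_n=v_n(\cdot+a_n/\varepsilon_n)$ and $U_n=V(a_n+\varepsilon_n\cdot)$. Along a subsequence, $a_n\to a\in\overline\Lambda$, and $\tilde v_n\to Q$ weakly in $\dot H^s$ and almost everywhere. Since $0\le\tilde v_n\le2Aw_\mu$, the convergence also holds in $L^r$. Thus $D(Q)\ge m$.

Lower semicontinuity and Fatou's lemma give $\|Q\|_{V(a)}\le1$. Since $V(a)\ge V_0$,
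$$m\le D(Q)\le m\|Q\|_{V_0}^{2p}\le m\|Q\|_{V(a)}^{2p}\le m.$$
So $Q$ is a maximizer and $V(a)=V_0$. By (V), $a\in M$.

Let $h_n=G_{U_n}\mathcal N(\tilde v_n)$. By (9) and Lemma 2,
$$\|h_n\|_{U_n}\le C,\qquad0\le h_n\le C(w_\delta+\varepsilon_n^\delta)w_\mu.\tag{14}$$
The functions $(-\Delta)^sh_n=\mathcal N(\tilde v_n)-U_nh_n$ are uniformly bounded on each ball. By (3), a subsequence of $h_n$ converges locally uniformly, and weakly in $\dot H^s$, to some $h$. Fatou's lemma gives $h\in H^s$. Passing to the limit against $C_c^\infty$ test functions gives $L_{V_0}h=\mathcal N(Q)$. Hence $h=mQ$ by Lemma 3.

Estimate (14) and its limit give
$$|h_n-mQ|/w_\mu\le C(2w_\delta+\varepsilon_n^\delta).$$
Together with local uniform convergence, this proves $\|(h_n-mQ)/w_\mu\|_\infty\to0$. In particular $h_n\to mQ$ in $L^r$, so
$$\|h_n\|_{U_n}^2=\int\mathcal N(\tilde v_n)h_n\to mD(Q)=m^2.$$
Dividing $h_n$ by its norm proves the lemma. ∎

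Choose a bounded continuous map $\pi:\mathbb R^N\to\mathbb R^N$ that is the identity on $\Lambda$. Define the barycentre
$$\mathcal B(v)=\|v\|_r^{-r}\int\pi(\varepsilon y)|v(y)|^r\,dy.$$
It is continuous on $L^r\setminus\{0\}$. For small $\varepsilon$, radial symmetry gives $\mathcal B(\Phi_\varepsilon(a))=a$ for all $a\in M$.

**Lemma 5.** *For all small $\varepsilon$ and all $v\in X_\varepsilon$, we have $Tv\in X_\varepsilon$, and the segment from $\mathcal B(v)$ to $\mathcal B(Tv)$ lies in $\Lambda$.*

*Proof.* Otherwise there are counterexamples $v_n\in X_{\varepsilon_n}$ with $\varepsilon_n\to0$. Pass to a subsequence as in Lemma 4. By Lemma 3, $Q\le Aw_\mu(\cdot-\xi)$ for some fixed $\xi$. Since $w_\mu\le C_\xi w_\mu(\cdot-\xi)$, for large $n$ we have
$$(Tv_n)(\cdot+a_n/\varepsilon_n)\le Q+o(1)w_\mu\le2Aw_\mu(\cdot-\xi).$$
Thus $Tv_n$ satisfies the pointwise constraint with centre $a_n+\varepsilon_n\xi$. This point lies in $\Lambda$ for large $n$, because it tends to $a\in M$. Also $\|Tv_n\|_{\varepsilon_n}=1$, and $D(Tv_n)\ge d_{\varepsilon_n}$ by (13). So $Tv_n\in X_{\varepsilon_n}$.

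By Lemma 4, both $\mathcal B(v_n)$ and $\mathcal B(Tv_n)$ tend to $a\in\Lambda$. Hence the segment condition also holds for large $n$, a contradiction. ∎

### 5.3. Counting fixed points

Fix a small $\varepsilon$ and write $X=X_\varepsilon$. By (13) and Lemma 5, every maximizer of $D$ on $X$ is a fixed point of $T$. We now show that there are at least $\operatorname{cat}_\Lambda(M)$ fixed points.

For $Y\subset X$, let $\iota(Y)$ be the least number of open subsets of $X$ that cover $Y$ and on each of which $\mathcal B$ is homotopic in $\Lambda$ to a constant. This index is monotone and subadditive, and it is finite by compactness. Pulling back a cover by $\Phi_\varepsilon$ gives $\iota(X)\ge\operatorname{cat}_\Lambda(M)$. By Lemma 5, $\mathcal B\circ T$ is homotopic to $\mathcal B$ in $\Lambda$. Pulling back a cover by $T$ therefore gives $\iota(Y)\le\iota(TY)$.

We may assume that $T$ has finitely many fixed points. Put $X^c=\{v\in X:D(v)\ge c\}$, and let $k_c$ be the number of fixed points with $D=c$. These points have an open neighbourhood $O$ with $\iota(O)\le k_c$, where $O=\emptyset$ if $k_c=0$. For small $\eta>0$,
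$$T(X^{c-\eta}\setminus O)\subset X^{c+\eta}.$$
Otherwise compactness would give $v\notin O$ with $D(Tv)\le c\le D(v)$. By (13), this $v$ would be a fixed point at level $c$, which is impossible.

It follows that $\iota(X^{c-\eta})\le\iota(X^{c+\eta})+k_c$. The nonincreasing integer-valued function $c\mapsto\iota(X^c)$ goes from $\iota(X)$ to $0$, and drops by at most $k_c$ at each $c$. Hence $\sum_ck_c\ge\operatorname{cat}_\Lambda(M)$.

### 5.4. Properties of the solutions

If $Tv=v$, then $\|v\|_\varepsilon=1$ and $L_\varepsilon v=D(v)^{-1}\mathcal N(v)$ in $H_\varepsilon^*$. Therefore
$$u_\varepsilon(x)=D(v)^{-1/(2p-2)}v(x/\varepsilon)$$
solves (1). Distinct fixed points give distinct solutions, because they have norm one. For small $\varepsilon$, we have $m/2\le D(v)\le C$.

Hölder continuity and positivity follow from Section 2. The function $I_\alpha*v^p$ is locally Hölder continuous, because $v^p\le C_\varepsilon w_{p\mu}$ and $p\mu>\alpha$. Thus, if $V$ is locally Hölder continuous, then $u_\varepsilon\in C^{2s+\vartheta}_{\rm loc}$ is a classical solution.

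Let $a$ be a centre of $v$. The inequality
$$m/2\le D(v)\le C\big\|\min\{\|v\|_\infty,2Aw_\mu\}\big\|_r^{2p}$$
gives $\|v\|_\infty\ge c>0$. The barrier then shows that $v$ attains its maximum within a bounded distance of $a/\varepsilon$. Hence $|x_\varepsilon-a|\le C\varepsilon$. By Lemma 4, the centres approach $M$ uniformly as $\varepsilon\to0$. This proves the concentration and decay assertions with $\gamma=\mu$.

For $p\ge2$, the choices in Lemma 1 give the stated rates in (b) and (c). In (a), choose $\mu$ so close to $N-2s$ that $\mu+b(\mu)>N$. Then $\mathcal N(v)\le Cw_\tau(\cdot-a/\varepsilon)$ for some $\tau>N$. Comparison with $G_0$ and (5) give $v\le Cw_{N-2s}(\cdot-a/\varepsilon)$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Suppose that $u$ is a solution. After multiplying $u$ and $V$ by constants, we may take $\varepsilon=1$.

The function $u$ is bounded below by a positive constant on every ball. So $\phi^2/u$ is an admissible test function for each $\phi\in C_c^\infty$. Picone's inequality $\mathcal E(u,\phi^2/u)\le\mathcal E(\phi,\phi)$ gives
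$$\int(I_\alpha*u^p)u^{p-2}\phi^2\le\mathcal E(\phi,\phi)+\int V\phi^2.\tag{15}$$

We also use the following comparison. If $\psi\in H_V$ is bounded and $(-\Delta)^s\psi\in L^q$, then
$$L_V\psi\le0\text{ outside a ball}\quad\Longrightarrow\quad u\ge c\psi\text{ for some }c>0.\tag{16}$$
To see this, choose $c$ so that $c\psi\le u$ on the ball, and test with $(c\psi-u)_+$.

### Part (iii)

Apply (15) to $\phi(\cdot/R)$, where $\phi\in C_c^\infty(\mathbb R^N\setminus\{0\})$, and divide by $R^{N-2s}$. As $R\to\infty$,
$$\iint\frac{u(y)^2\phi(x)^2}{|x-y/R|^{2s}}\,dx\,dy\le\mathcal E(\phi,\phi)+o(1).$$
By Fatou's lemma, $u\in L^2$ and
$$\|u\|_2^2\int|x|^{-2s}\phi^2\le\mathcal E(\phi,\phi).$$
Since $N>2s$, these test functions are dense in $\dot H^s$. We may therefore take $\phi=u(\cdot+y)$, and obtain
$$\|u\|_2^2\,(I_\alpha*u^2)(y)\le\mathcal E(u,u)\quad\text{for every }y.$$
Integrating against $u^2$ gives $D(u)\le\mathcal E(u,u)$. But the equation gives $D(u)=\mathcal E(u,u)+\int Vu^2>\mathcal E(u,u)$, a contradiction.

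### Part (i)

For $R\ge1$, put
$$\Omega_R=B_{2R}\setminus B_R,\qquad P(R)=\int_{B_{2R}}u^p,\qquad P_0(R)=\int_{\Omega_R}u^p.$$
On $\Omega_R$ we have $I_\alpha*u^p\ge cR^{\alpha-N}P(R)$. Use (15) with a rescaled annular cutoff equal to $1$ on $\Omega_R$. Since $\omega\le2s$, this gives
$$P(R)\,\frac1{|\Omega_R|}\int_{\Omega_R}u^{p-2}\le CR^{N-\alpha-\omega}.\tag{17}$$
We show that (17) forces $(S_\omega)$.

*The case $p=2$.* Since $P(R)\ge P(1)>0$, we get $\alpha+\omega\le N$.

*The case $p<2$.* Let $\theta=(2-p)/p\in(0,1)$. Jensen's inequality and (17) give
$$P(R)P_0(R)^{-\theta}\le CR^{N(1-\theta)-\alpha-\omega}.\tag{18}$$
If $(S_\omega)$ fails, the exponent on the right is nonpositive. As $P_0\le P$, the function $P$ is then bounded, so $P_0(R)\to0$. The left side of (18) then tends to infinity, a contradiction.

*The case $p>2$, $s<1$.* By (17), a lower bound $u\ge cw_\nu$ implies
$$N-\alpha-\omega+(p-2)\nu\ge0.\tag{19}$$

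If $\omega<2s$, take $\nu=N+2s-\omega>N$. By (7), $L_Vw_\nu\le Cw_{N+2s}$. A nonzero, nonnegative $\zeta\in C_c^\infty(B_1)$ satisfies $L_V\zeta\le-cw_{N+2s}$ outside $B_2$. So (16) applies to $w_\nu+K\zeta$ for large $K$. Now (19) says that $p\ge p_\omega$.

If $\omega=2s$, use (8) to choose $\nu<N$ so close to $N$ that $L_Vw_\nu\le0$ outside a ball. Then (16) and (19) give $p>p_{2s}$. This proves (i).

### Part (ii)

Part (i) applies with the exponent $2s$, and $V$ satisfies the integral hypothesis of (iii). If (F) fails, only two possibilities therefore remain:
$$p\le1+\frac{\alpha+2s}{2(N-2s)}\qquad\text{or}\qquad2<p\le1+\frac{\alpha}{N-2s}.\tag{20}$$

Let $\ell(R)=\operatorname{ess\,inf}_{\Omega_R}u$, and use (17) and (18) with $2s$ in place of $\omega$. From (17) if $p\ge2$, and from (18) if $p<2$, we get
$$\ell(R)^{2p-2}\le CR^{-\alpha-2s}.$$
If $p>2$, (17) also gives $\ell(R)^{p-2}\le CR^{N-\alpha-2s}$. In either case of (20), it follows that
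$$\ell(R)\le CR^{2s-N}.\tag{21}$$

Choose $\nu\in(N-2s,N)$ with $\nu+2s<N-2s+\omega$. By (8) and the identity for $(-\Delta)^sw_{N-2s}$, we have $L_V(w_{N-2s}+w_\nu)\le0$ outside a ball. Hence $u\ge cw_{N-2s}$ by (16).

In either case of (20), $b(N-2s)\le2s$. Thus $\mathcal N(u)\ge cw_N$, and $u\ge cg$ with $g=G_Vw_N$. By comparison and (5),
$$0\le g\le G_0w_N\le Cw_{N-2s}\log(2+|x|).$$
Since $\omega>2s$, it follows that $Vg\le Cw_\tau$ for some $\tau>N$. Using (5) again,
$$g=G_0w_N-G_0(Vg)\ge\big(c\log(2+|x|)-C\big)w_{N-2s}.$$
This contradicts (21) and completes the proof of Theorem 2. ∎

**Remark.** The global lower bound in Theorem 1(b) cannot in general be replaced by a bound at infinity. Suppose that $V$ vanishes on a ball, $p\le2$, and $p<\frac{2N}{2N-\alpha-2s}$. Apply (15), with $\varepsilon$ restored, to a cutoff supported in that ball. Jensen's inequality gives, for every fixed large $R$,
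$$\Big(\int_{B_R}u_\varepsilon^p\Big)^{(2p-2)/p}\le C_R\,\varepsilon^{\alpha+2s}.$$
Thus $\int_{B_R}u_\varepsilon^p=o(\varepsilon^N)$, which excludes concentration with a nonzero limit profile. For $s=1$ and $p=2$, this obstruction was found in [14].
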